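# The Wright–Zhao addition formula from one polynomial map

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wright and Zhao expanded the formal flow of a map $z+H(z)$ over rooted trees. Their main theorem is an addition formula for the coefficients $\psi_T(t)$. We give a short, self-contained proof. For each tree $T$, the formula is one coordinate of the identity $G_{s+t}(0)=G_s(G_t(0))$, where $G_t$ is the flow of a triangular polynomial map. This map is the one normally used to show that the coefficients are unique, so one computation proves both uniqueness and the addition formula.

## 1. The theorem

Let $K$ be $\mathbb C$, or any nonzero commutative $\mathbb Q$-algebra. Let $z=(z_1,\dots,z_n)$ and $F=z+H$, where $H\in K[[z]]^n$ has order at least 2.

**The formal flow.** If $a\in K[[z]]^n$ has order at least 2, the derivation $A=a\cdot\partial=\sum_i a_i\partial_i$ raises orders, so $e^{tA}$ is defined. The equation $e^Az=F$ says
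$$a=H-\sum_{k\ge2}A^kz/k!.$$
The degree $d$ part of this sum involves only the parts of $a$ of degree less than $d$. Hence there is exactly one solution $a$, the *D-log* of $F$. The *formal flow* of $F$ is $F_t=e^{tA}z$.

By the Leibniz rule, $e^{tA}$ is a continuous $K[s,t]$-algebra endomorphism of $K[s,t][[z]]$. Thus $e^{tA}g=g(F_t)$ for every series $g$. Taking $g=F_s$ gives
$$F_{s+t}=F_s\circ F_t. \tag{1}$$

**Trees.** All trees are finite, nonempty and rooted. We write $|S|$ for the number of vertices of $S$, and $u^+$ for the set of children of a vertex $u$. Define $P_S,\mathcal P_S\in K[[z]]^n$ by
$$P_{S,i}=\sum_{\substack{f:S\to\{1,\dots,n\}\\ f(\mathrm{root})=i}}\ \prod_{u\in S}\Big[\Big(\prod_{w\in u^+}\partial_{f(w)}\Big)H_{f(u)}\Big],\qquad \mathcal P_S=\frac{P_S}{|\mathrm{Aut}\,S|}. \tag{2}$$
These series have order greater than $|S|$, so infinite sums over isomorphism classes of trees converge.

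Write $U<T$ if $U$ is a proper connected subset of $T$ containing the root.

**Theorem** (Wright–Zhao [WZ, Theorems 3.8 and 4.1]). *There is a unique family of polynomials $\psi_T\in\mathbb Q[t]$, indexed by isomorphism classes of trees, such that for all $n$ and all $H$*
$$F_t=z+\sum_T\psi_T(t)\,\mathcal P_T. \tag{3}$$
*For every tree $T$ and indeterminates $s,t$,*
$$\psi_T(t+s)=\psi_T(t)+\psi_T(s)+\sum_{U<T}\psi_{T\setminus U}(t)\,\psi_U(s), \tag{4}$$
*where $\psi_{T\setminus U}$ is the product of the $\psi_C$ over the components $C$ of $T\setminus U$.*

Formula (4) is the main theorem of [WZ]. We prove existence and uniqueness as well, and assume no result from that paper.

## 2. Earlier proofs and what is new

There are three established routes to (4).

**Tree surgery.** Wright and Zhao first prove that the $\mathcal P_T$ are linearly independent when $n$ and $H$ vary. They expand products of tree derivations by an orbit–stabilizer count [WZ, Lemma 2.8], and obtain $\psi_T$ as a sum over sequences of cuts. A shuffle count then gives the expansion of $e^{tA}\mathcal P_S$ [WZ, Lemma 3.11 and Theorem 3.12]. Comparing coefficients yields (4).

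**Composition of B-series.** In numerical analysis, $F$ is an Euler step, (3) is a B-series, and the D-log is the modified vector field of backward error analysis [H]. Given existence and independence, (4) follows from (1) and the composition theorem of Butcher [B1] and Hairer–Wanner [HW]; see the survey [CHV]. The deduction is short, but the composition theorem contains the difficulty. Recent treatments of it use the Guin–Oudom construction with a Taylor expansion [BHLZ, §3.2], or a calculus of unordered trees [GS, §4]. Zhao [Z] gives a Hopf-algebraic derivation of the expansion of the flow.

**Order polynomials.** Shareshian observed that $\psi_T$ is the strict order polynomial of $T$, and the addition formula for order polynomials has a short proof [SWZ, §2.1]. In [WZ, Theorem 4.5] this identification is deduced from (4). It can also be obtained independently, by viewing the iterates of $F$ as Runge–Kutta steps. Apart from independence, this route uses Butcher's Taylor expansion with its recursion for symmetry factors [B2], polynomiality of the resulting counts, interpolation from integer times, and a decomposition of order-preserving maps.

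**What is new.** The theorem is known; the contribution is a proof with only two lemmas.

- Lemma 1 shows that coefficients exist, without computing them. This argument is classical. It uses Cayley's grafting rule [Ca] and the pre-Lie logarithm of Agrachev–Gamkrelidze [AG]; see also [Ch].
- Lemma 2 evaluates the $\mathcal P_S$ on a monomial system attached to $T$. Such systems are the standard tool for proving independence ([B2], [WZ, Lemma 2.5], [MMMV, §4]), for which only the constant terms matter.

The new step is to keep the nonconstant terms in Lemma 2. This takes no additional argument, and these terms list exactly the subtrees in (4). I know of no earlier derivation of the addition formula in this way.

Any proof of the theorem must establish existence and uniqueness. Here, once that is done, (4) takes one substitution. The composition theorem, the orbit and shuffle counts, the Taylor expansion of a composite, and interpolation are all avoided. The only fact used about automorphisms is that there are $|\mathrm{Aut}\,S|$ isomorphisms from $S$ onto any copy of $S$.

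## 3. The proof

**Lemma 1.** *Some family $\psi_T\in\mathbb Q[t]$ satisfies (3) for all $n$ and $H$.*

*Proof.* Consider formal, possibly infinite, $\mathbb Q$-linear combinations of trees, and extend $T\mapsto P_T$ linearly to them. Let $S\triangleright T$ be the sum, over the vertices $v$ of $T$, of the tree obtained by attaching the root of $S$ to $v$ as a new child. Extend $\triangleright$ bilinearly. Each summand of (2) has one factor per vertex, so the product rule gives
$$(P_S\cdot\partial)\,P_T=P_{S\triangleright T}. \tag{5}$$

For a combination $b$, put $b_1=b$ and $b_{k+1}=b\triangleright b_k$. Every tree in $b_k$ has at least $k$ vertices. For $k\ge2$, the coefficient of a tree in $b_k$ depends only on the coefficients of smaller trees in $b$. So, with $\bullet$ denoting the one-vertex tree, the equation
$$b=\bullet-\sum_{k\ge2}b_k/k!$$
defines $b$ recursively, without reference to $n$ or $H$.

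Given $H$, put $A=P_b\cdot\partial$. By (5), $A^kz=P_{b_k}$ for $k\ge1$, and so $e^Az=z+P_\bullet=F$. Thus $P_b$ is the D-log of $F$, and
$$F_t=z+\sum_{k\ge1}\frac{t^k}{k!}P_{b_k}.$$
Each tree occurs in only finitely many $b_k$, so this has the form (3). ∎

Now fix a tree $T$ with root $r$. A *subtree* is a nonempty connected subset $U\subseteq T$, rooted at its vertex nearest to $r$. Let $U^+$ be the set of vertices outside $U$ whose parent lies in $U$.

Take a variable $z_v$ for each vertex $v$ of $T$, and one more variable $x$. Put
$$m_U=\prod_{w\in U^+}z_w,$$
and consider the system
$$H_x=0,\qquad H_v=x^2\prod_{w\in v^+}z_w\quad(v\in T). \tag{6}$$
Empty products are 1. The factor $x^2$ serves only to give $H$ order at least 2.

**Lemma 2.** *For the system (6) and any tree $S$, we have $\mathcal P_{S,x}=0$ and*
$$\mathcal P_{S,v}=x^{2|S|}\sum_{\substack{U\text{ rooted at }v\\ U\cong S}}m_U,$$
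*where $U$ runs over subtrees of $T$.*

*Proof.* A labelling $f$ in (2) that uses the label $x$ contributes zero, since $H_x=0$. So let $f:S\to T$ send the root to $v$. By (6), the factor at $u$ is nonzero exactly when $f$ sends the children of $u$ to distinct children of $f(u)$.

Suppose this holds for every $u$. Then $f$ preserves depth, measured from the root of $S$ and from $v$. It is injective at each depth, by induction: two vertices with the same image have parents with the same image, so they have the same parent, so they are equal. Hence the labellings that contribute are exactly the isomorphisms from $S$ onto subtrees $U$ rooted at $v$.

For such an $f$, the factor at $u$ is $x^2$ times the product of the $z_w$ over the children $w$ of $f(u)$ outside $U$. So $f$ contributes $x^{2|S|}m_U$. Each $U\cong S$ arises from $|\mathrm{Aut}\,S|$ isomorphisms. ∎

**Proof of the theorem.** Let $(\psi_S)$ be any family satisfying (3); one exists by Lemma 1. By Lemma 2, the flow of the system (6) is a polynomial map that fixes $x$. We may therefore set $x=1$, obtaining polynomial maps $G_t$ with
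$$G_t(z)_v=z_v+\sum_{U\text{ rooted at }v}\psi_U(t)\prod_{w\in U^+}z_w. \tag{7}$$
By (1), $G_{s+t}=G_s\circ G_t$.

Let $T_v$ consist of $v$ and all its descendants. It is the only subtree $U$ rooted at $v$ with $U^+$ empty. Hence
$$G_t(0)_v=\psi_{T_v}(t).$$
In particular $\psi_T(t)=G_t(0)_r$ is determined by the flow, which proves uniqueness. Moreover,
$$\psi_T(s+t)=G_s\big(G_t(0)\big)_r=\psi_T(t)+\sum_{U\text{ rooted at }r}\psi_U(s)\prod_{w\in U^+}\psi_{T_w}(t).$$
The term $U=T$ is $\psi_T(s)$. For $U<T$, the trees $T_w$ with $w\in U^+$ are the components of $T\setminus U$. This is (4). ∎

## 4. Complements

The proof is now complete. This section shows that the same map also yields Wright and Zhao's explicit description of $\psi_T$ and its principal consequences.

### The explicit formula

Wright and Zhao also describe $\psi_T$ by a sum over cuts, in terms of recursively defined numbers $\phi_T$. We check that this gives the same polynomials, so that (4) is proved whichever description is taken as the definition.

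Put $\phi_T=\psi_T'(0)$. Differentiating (3) at $t=0$ shows that the D-log is $\sum_T\phi_T\mathcal P_T$. For the system (6) we have $Ax=0$. After setting $x=1$, Lemma 2 and the product rule give
$$Az_w=\sum_{W\text{ rooted at }w}\phi_W\,m_W,\qquad Am_U=\sum_{w\in U^+}\ \sum_{W\text{ rooted at }w}\phi_W\,m_{U\cup W}.$$
Apply these rules repeatedly to $z_r$, and take the constant term of $e^{tA}z_r$. The result is
$$\psi_T(t)=\sum_{k=1}^{|T|}\frac{t^k}{k!}\sum_{U_1\subsetneq\cdots\subsetneq U_k=T}\phi_{U_1}\,\phi_{U_2\setminus U_1}\cdots\phi_{U_k\setminus U_{k-1}}, \tag{8}$$
where the $U_i$ are subtrees rooted at $r$ and each $U_{i+1}\setminus U_i$ is connected.

Read backwards, such a chain cuts $k-1$ edges in succession, each time keeping the part that contains the root. These are the sequences $e_1\succ\cdots\succ e_{k-1}$ of [WZ], so (8) is the formula in their Theorem 3.8.

Since $F_1=F$, we also have
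$$G_1(z)_r=z_r+\prod_{w\in r^+}z_w. \tag{9}$$
Thus $\psi_T(1)=G_1(0)_r$ equals 1 if $T=\bullet$, and 0 otherwise. At $t=1$, the term $k=1$ of (8) is $\phi_T$, and the other terms involve only smaller trees. So (8) at $t=1$ is exactly the recursion that determines $\phi_T$ in [WZ, Theorem 3.4].

### The difference equation, order polynomials and inversion

Substituting $z=G_t(0)$ in (9) gives [WZ, Theorem 4.2]:
$$\psi_T(t+1)-\psi_T(t)=\prod_{w\in r^+}\psi_{T_w}(t). \tag{10}$$
Also $\psi_T(0)=G_0(0)_r=0$. For an integer $N\ge0$ it follows that
$$\psi_T(N)=\sum_{j=0}^{N-1}\ \prod_{w\in r^+}\psi_{T_w}(j).$$
By induction on $|T|$, this counts the maps $T\to\{0,\dots,N-1\}$ that decrease strictly from parent to child, with $j$ the value at the root. Reversing the values gives Shareshian's identification of $\psi_T$ with the strict order polynomial.

Finally, setting $t=-1$ in (10) gives $\psi_T(-1)=(-1)^{|T|}$ by induction. With (1) and (3), this is the inversion formula of Bass, Connell and Wright [BCW]:
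$$F^{-1}=z+\sum_T(-1)^{|T|}\mathcal P_T.$$

## References

[AG] A. A. Agrachev and R. V. Gamkrelidze, *Chronological algebras and nonstationary vector fields*, J. Soviet Math. 17 (1981), 1650–1675.

[BCW] H. Bass, E. Connell and D. Wright, *The Jacobian conjecture: reduction of degree and formal expansion of the inverse*, Bull. Amer. Math. Soc. 7 (1982), 287–330.

[BHLZ] Y. Bruned, Y. Hou, P. Laubie and Z. Zhu, *Banach fixed point and flow approach for rough analysis*, arXiv:2602.17437.

[B1] J. C. Butcher, *An algebraic theory of integration methods*, Math. Comp. 26 (1972), 79–106.

[B2] J. C. Butcher, *Numerical Methods for Ordinary Differential Equations*, 2nd ed., Wiley, 2008, Chapter 3.

[Ca] A. Cayley, *On the theory of the analytical forms called trees*, Philos. Mag. 13 (1857), 172–176.

[Ch] F. Chapoton, *Rooted trees and an exponential-like series*, arXiv:math/0209104.

[CHV] P. Chartier, E. Hairer and G. Vilmart, *Algebraic structures of B-series*, Found. Comput. Math. 10 (2010), 407–427.

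[GS] R. J. Gomillion and A. Sandu, *B-series theory for continuous time integration methods*, arXiv:2611.22147.

[H] E. Hairer, *Backward analysis of numerical integrators and symplectic methods*, Ann. Numer. Math. 1 (1994), 107–132.

[HW] E. Hairer and G. Wanner, *On the Butcher group and general multi-value methods*, Computing 13 (1974), 1–15.

[MMMV] R. I. McLachlan, K. Modin, H. Munthe-Kaas and O. Verdier, *B-series methods are exactly the affine equivariant methods*, arXiv:1409.1019.

[SWZ] J. Shareshian, D. Wright and W. Zhao, *A new approach to order polynomials of labeled posets and their generalizations*, arXiv:math/0311426.

[WZ] D. Wright and W. Zhao, *D-log and formal flow for analytic isomorphisms of n-space*, arXiv:math/0209274. Statement numbers refer to the arXiv text.

[Z] W. Zhao, *NCS systems over differential operator algebras and the Grossman–Larson Hopf algebras of labeled rooted trees*, arXiv:math/0509138.
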